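\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ep}{\epsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Odd, even and spin surfaces isogenous to a product}
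\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A surface isogenous to a product is a free quotient of a product of two curves of genus at least two by a finite group. For every such surface, mixed or unmixed and with arbitrary $p_g$ and $q$, we compute the divisibility of the canonical class, hence the intersection form, and we decide whether the surface is spin. Exactly 11 of the 17 families of fake quadrics isogenous to a product turn out to be spin. We also find all pairs $(\chi,q)$ attained by compact quotients of the bidisk which are odd, which are even but not spin, and which are spin.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Catanese, Keum, Kim and Lee \cite{CKKL} recently found the intersection forms of the fake quadrics isogenous to a product of unmixed type. We consider the same question for all surfaces isogenous to a product.

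\begin{definition}
A complex surface is {\bf isogenous to a product} if it has the form $S=(C_1\times C_2)/G$, where $g(C_i)\geq2$ and the finite group $G$ acts freely. Let $H\subset G$ be the subgroup which does not exchange the factors. Then $S$ is {\bf unmixed} if $H=G$, and {\bf mixed} otherwise. We always take the minimal realization, in which $H$ acts faithfully on each curve \cite{Cat00}. Such a surface is a {\bf fake quadric} when $p_g=q=0$.
\end{definition}

\begin{definition}
Let $d(S)$ be the largest integer dividing $K_S$ in $H^2(S,\ZZ)/\mathrm{Tors}$. We call $S$ {\bf even} or {\bf odd} according to the parity of its intersection form, which by Wu's formula is the parity of $d(S)$. We call $S$ {\bf spin} if $w_2(S)=0$, equivalently if $K_S$ has a square root in $\operatorname{Pic}(S)$.
\end{definition}

Our surfaces have signature zero, so $b_2$ and the parity determine the intersection form. A spin surface is even, but the converse can fail when $H_1(S,\ZZ)$ has $2$-torsion.

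The fake quadrics isogenous to a product form 12 unmixed and 5 mixed families \cite{BCG08,Fra13}. The problem of their parity was raised in \cite{CCCK}, where five families were shown to be even. The main theorem of \cite{CKKL} says that exactly three unmixed families are odd, and Kim \cite{Kim} has since shown that the mixed families are even. These results are proved family by family, and they leave the following questions.

\medskip
\noindent\textbf{Problem 1.} What is the parity of an arbitrary surface isogenous to a product?

\medskip
\noindent\textbf{Problem 2.} Which of the even surfaces, in particular of the 14 even families of fake quadrics, are spin?

\medskip
\noindent\textbf{Problem 3.} For which values of $\chi=\chi(\mathcal O_S)$ and $q$ does each possibility occur?

\medskip
We solve all three, using the following invariants of a group action on a curve.

\begin{definition}\label{def}
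Let $H$ act faithfully on a curve $C$ of genus at least two, with signature $(h;m_1,\dots,m_r)$, and let $\varphi\colon\Gamma\to H$ be the surjection from the orbifold fundamental group. Put
\[
\ell=\operatorname{lcm}(m_1,\dots,m_r),\qquad k=\ell\,\frac{2g(C)-2}{|H|}\in\ZZ,
\]
with $\ell=1$ for a free action. The group $H_2(\Gamma,\ZZ)$ is infinite cyclic (Lemma \ref{schur}). The {\bf Schur class} $\sigma\in H_2(H,\ZZ)$ is the image of its positive generator.

A class $u\in H^2(H,\ZZ/2)$ corresponds to a {\bf double cover} $1\to\langle\ep\rangle\to\wt H\to H\to1$. For an involution $g\in H$ put $u(g)=1$ if its lifts have order 4, and $u(g)=0$ otherwise. We call $u$ {\bf admissible} for $C$ if either
\begin{itemize}
\item $\ell$ is even, and $u(g)=1$ for every involution $g$ with a fixed point on $C$; or
\item $\ell$ is odd, and $\langle u,\sigma\rangle=0$.
\end{itemize}
\end{definition}

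An index $i$ will refer to the action of $H$ on $C_i$.

\begin{theorem}\label{main}
Let $S=(C_1\times C_2)/G$ be any surface isogenous to a product.
\begin{enumerate}
\item If $S$ is unmixed, then
\[
d(S)=\gcd\{\,ak_1+bk_2\mid a,b\in\ZZ,\ a\sigma_1=b\sigma_2\,\},
\]
and $S$ is spin if and only if some $u\in H^2(G,\ZZ/2)$ is admissible for both curves.
\item If $S$ is mixed, then $d(S)$ is $k_1$ times the order of $\sigma_1$ in the cokernel of the transfer $\tr\colon H_2(G,\ZZ)\to H_2(H,\ZZ)$. It is spin if and only if some class $u$ admissible for $C_1$ satisfies $\cores_H^G u=\eta^2$, where $\eta\colon G\to\ZZ/2$ has kernel $H$.
\end{enumerate}
\end{theorem}

For instance, a finite group is the group of an odd unmixed surface exactly when its Sylow 2-subgroups are not cyclic (Proposition \ref{sylow}). There are also odd mixed surfaces with $q=0$ (Example \ref{oddmixed}), so Kim's theorem does not extend to all $p_g$.

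\begin{theorem}\label{fake}
Of the 17 families of fake quadrics isogenous to a product, 11 are spin, 3 are even but not spin, and 3 are odd. In the table, $(0;T_i)$ is the signature for $C_i$, the last three rows are mixed, and capitals mark the entries that do not follow from the known parity and first homology.
\begin{center}\upshape\small
\begin{tabular}{c|c|c|c|c|c|c|c}
$G$&families&$g(C_1)$&$g(C_2)$&$T_1$&$T_2$&parity&spin\\\hline
$\fA_5$&1&4&21&$[2,5,5]$&$[3^4]$&even&yes\\
$\fA_5$&1&13&6&$[5^3]$&$[2^3,3]$&odd&no\\
$\fA_5$&1&5&16&$[3,3,5]$&$[2^5]$&odd&no\\
$\fS_4\times\ZZ/2$&1&3&25&$[2,4,6]$&$[2^6]$&even&NO\\
$G(32)$&1&9&5&$[2,2,4,4]$&$[2^3,4]$&odd&no\\
$(\ZZ/5)^2$&1&6&6&$[5^3]$&$[5^3]$&even&yes\\
$\fS_4$&1&3&13&$[3,4,4]$&$[2^6]$&even&YES\\
$G(16)$&1&5&5&$[2,2,4,4]$&$[2,2,4,4]$&even&YES\\
$D_4\times\ZZ/2$&1&3&9&$[2^3,4]$&$[2^6]$&even&NO\\
$(\ZZ/2)^4$&1&5&5&$[2^5]$&$[2^5]$&even&YES\\
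$(\ZZ/3)^2$&1&4&4&$[3^4]$&$[3^4]$&even&yes\\
$(\ZZ/2)^3$&1&3&5&$[2^5]$&$[2^6]$&even&NO\\\hline
$G(64,92)$&1&9&9&$[2^5]$&$[2^5]$&even&YES\\
$G(256,3678)$&3&17&17&$[4^3]$&$[4^3]$&even&YES\\
$G(256,3679)$&1&17&17&$[4^3]$&$[4^3]$&even&YES
\end{tabular}
\end{center}
\end{theorem}

The existence of odd fake quadrics is the case $(\chi,q)=(1,0)$ of our last result.

\begin{theorem}\label{geo}
Let $\chi\geq1$ and $q\geq0$ be integers. There is a compact complex surface with these invariants, uniformized by the bidisk, which is
\begin{enumerate}
\item odd, if and only if $\chi\geq3q-4$, or $\chi\in\{q-1,\,2q-4,\,2q-2,\,3q-6\}$, or $(\chi,q)=(7,4)$;
\item even but not spin, if and only if $\chi\geq2q-2$;
\item spin, if and only if $\chi\geq2q-6$, or $\chi\in\{q-3,\,q-2,\,q-1,\,2q-8\}$, or $(\chi,q)=(9,8)$.
\end{enumerate}
In each case the surface can be chosen isogenous to a product.
\end{theorem}

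\begin{remark}
The parity column of the table is due to \cite{CCCK,CKKL,Kim}, and we recover it along the way. Matching the obstructions of line bundles on the two curves is the method of \cite{CKKL}. The use of $\theta\boxtimes\theta$ and of corestriction in the mixed case appears in \cite{Kim}, where it gives a square root of $K_S$ up to torsion. The Schur class is a variant of known invariants of group actions on curves \cite{Edm,CLP}; for odd $\ell$, the number $\langle u,\sigma\rangle$ is the lifting invariant of Fried and Serre \cite{Ser}. Lemma \ref{theta} is close to \cite[\S2]{CKKL} and, for Hurwitz curves, to \cite[Proposition 5.10]{BDH}. We do not determine the parity of fake quadrics that are not isogenous to a product.
\end{remark}

\bigskip
\noindent\textbf{STRATEGY}
\begin{enumerate}
\item The class $K_S$ comes from the equivariant cohomology of the curves. We find all relations among such classes, with arbitrary coefficients. The coefficients $\QQ/\ZZ$ give $d(S)$, and $\ZZ/2$ gives $w_2(S)$.
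\item To prove that $S$ is spin we exhibit a double cover. To prove that an even surface is not spin, we usually find involutions that cannot all lift to elements of order 4.
\item If $q$ is large compared with $\chi$, then either $G$ or the genus of one curve is small. We analyse these cases and realize the surviving values with small groups, mostly subgroups of $SO(3)$.
\end{enumerate}

\bigskip
\noindent\textbf{NOTATION}

\medskip
\noindent $(a_1,b_1,\dots,a_h,b_h;g_1,\dots,g_r)$: a generating vector of the action of $H$ on $C$. Its entries generate $H$, the order of $g_j$ is $m_j$, and $\prod[a_i,b_i]\prod g_j=1$. We call $(a_i,b_i)$ a handle. By Riemann's existence theorem every such vector comes from an action.

\noindent $\mu=2h-2+\sum(1-1/m_j)$, so that $2g(C)-2=|H|\mu$ and $k=\ell\mu$.

\noindent $\Sigma$: the set of elements with a fixed point on $C$, that is, the conjugates of the powers of the $g_j$, together with $1$. An unmixed action is free if and only if $\Sigma_1\cap\Sigma_2=\{1\}$.

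\noindent $\kappa\in H^2_H(C,\ZZ)=H^2(\Gamma,\ZZ)$: the equivariant first Chern class of $K_C$.

\noindent $V=(\ZZ/2)^2$; $D_4$: the dihedral group of order 8; $G(n,j)$: the label in the Small Groups library.

\noindent $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Homology has integer coefficients.

\section{Generalities on Schur classes and double covers}

We keep the notation of Definition \ref{def}. We refer to \cite{Bro} for group cohomology and to \cite{Kar} for the Schur multipliers of standard groups.

\begin{lemma}\label{schur}
The group $H_2(\Gamma)$ is infinite cyclic, and has a generator $[\Gamma]$ with $\langle\kappa,[\Gamma]\rangle=k$. Let $u\in H^2(H,\ZZ/2)$.
\begin{enumerate}
\item If $\ell$ is even, put $J=\{j\mid \ell/m_j\text{ is odd}\}$. Then $k\equiv|J|\pmod2$ and $\langle u,\sigma\rangle=\sum_{j\in J}u(g_j^{m_j/2})$.
\item If $\ell$ is odd, then $k$ is even and $\prod[\wt a_i,\wt b_i]\prod\wt g_j=\ep^{\langle u,\sigma\rangle}$, where $\wt a_i,\wt b_i$ are arbitrary lifts and $\wt g_j$ is the lift of odd order.
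\end{enumerate}
\end{lemma}

\begin{proof}
The Borel construction $Y=C\times_HEH$ is a $K(\Gamma,1)$. Its part $Y_0$ over the branch set $B\subset C/H$ is the disjoint union of the classifying spaces of the groups $\langle g_j\rangle$, and $(Y,Y_0)$ has the homology of $(C/H,B)$. We obtain an exact sequence
\[
0\longrightarrow H_2(\Gamma)\longrightarrow\ZZ\,[C/H]\longrightarrow\bigoplus_j\ZZ/m_j,
\]
in which $[C/H]$ maps to a generator of each summand. So $H_2(\Gamma)$ is generated by a class $[\Gamma]$ mapping to $\ell[C/H]$. The class $[C]$ maps to $(|H|/\ell)[\Gamma]$, whence $\langle\kappa,[\Gamma]\rangle=k$. The parity of $k$ is read from $k=\ell(2h-2)+\sum(\ell-\ell/m_j)$.

Write $\Gamma=F/N$, with $F$ free and with relators $w=\prod[\alpha_i,\beta_i]\prod x_j$ and $x_j^{m_j}$. These generate $N/[F,N]$. The product $w^n\prod x_j^{m_jn_j}$ lies in $[F,F]$ exactly when $n+m_jn_j=0$ for all $j$. Thus, under Hopf's formula, $\pm[\Gamma]$ is represented by $w^\ell\prod(x_j^{m_j})^{-\ell/m_j}$. Substituting lifts of the generating vector in this word gives $\ep^{\langle u,\sigma\rangle}$, and both formulas follow.
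\end{proof}

\begin{lemma}\label{theta}
For $u\in H^2(H,\ZZ/2)$ the following are equivalent:
\begin{enumerate}
\item $u$ is admissible for $C$;
\item $\varphi^*u=\kappa\bmod2$;
\item $\wt H$ acts on a theta characteristic $\theta$ of $C$, with $\ep$ acting as $-1$, inducing the natural action of $H$ on $\theta^{\otimes2}=K_C$.
\end{enumerate}
In that case $\langle u,\sigma\rangle=k\bmod 2$.
\end{lemma}

\begin{proof}
The pair $(Y,Y_0)$ gives the exact sequence
\[
\bigoplus_j\Hom(\langle g_j\rangle,\ZZ/2)\longrightarrow\ZZ/2\longrightarrow H^2(\Gamma,\ZZ/2)\longrightarrow\bigoplus_jH^2(\langle g_j\rangle,\ZZ/2)\longrightarrow0 .
\]
If $\ell$ is odd, then $H^2(\Gamma,\ZZ/2)=\ZZ/2$ is detected by $[\Gamma]$, and $k$ is even. So (1) and (2) agree. If $\ell$ is even, the first map is onto, so a class is determined by its restrictions to the groups $\langle g_j\rangle$ of even order. These restrictions are nonzero for $\kappa\bmod2$, because a stabilizer acts faithfully on the cotangent line. The nonzero class of $\langle g_j\rangle$ is that of $\ZZ/2m_j$, and is detected on the involution. So again (1) and (2) agree.

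The class $\kappa\bmod2$ is that of the preimage $\wt\Gamma\subset\SL_2(\mathbb R)$ of the Fuchsian group $\Gamma$. This is the group of lifts of $\Gamma$ to the square root of the canonical bundle of the upper half-plane. Hence (2) says that $\varphi$ lifts to a homomorphism $\wt\Gamma\to\wt H$ sending $-1$ to $\ep$. Dividing the square root by the kernel of such a lift gives $\theta$ as in (3). Conversely, pulling back $\theta$ gives such a lift. The last assertion follows from (2).
\end{proof}

\begin{remark}\label{quad}
Put $u(1)=0$. For commuting involutions $g,g'$, we have $u(gg')=u(g)+u(g')$ exactly when their lifts commute. On an elementary abelian 2-group, $u\mapsto(g\mapsto u(g))$ identifies double covers with quadratic forms.
\end{remark}

\section{The canonical class; proof of Theorem \ref{main}}

Put $X=C_1\times C_2$, with projections $p_i$. Let $I=\{1,2\}$ in the unmixed case and $I=\{1\}$ in the mixed case. For an abelian group $A$, let $\pi^*\colon H^2(G,A)\to H^2_G(X,A)=H^2(S,A)$ be the natural map, and define
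\[
\Psi=\sum_{i\in I}\cores_H^G\circ\, p_i^*\colon\ \bigoplus_{i\in I}H^2_H(C_i,A)\longrightarrow H^2(S,A).
\]
In the unmixed case $\cores_H^G$ is the identity.

\begin{proposition}\label{key}
Let $v=(v_i)_{i\in I}$ and $y\in H^2(G,A)$. Then $\Psi(v)=\pi^*y$ if and only if there are $u_i\in H^2(H,A)$ such that $v_i=\varphi_i^*u_i$ and $\sum_{i\in I}\cores_H^Gu_i=y$.
\end{proposition}

\begin{proof}
The condition is sufficient by naturality of corestriction. For the converse, note that the $p_i^*$ extend to a map of complexes of $G$-modules
\[
\bigoplus_{i\in I}\Ind_H^G\mathcal C^*(C_i,A)\longrightarrow\mathcal C^*(X,A),
\]
where $\mathcal C^*$ denotes singular cochains. By the K\"unneth formula it is bijective on $H^1$ and injective on $H^2$. Taking hypercohomology of $G$ and using Shapiro's lemma, we get $\Psi$, together with a compatible morphism of spectral sequences
\[
E_2^{s,t}=\bigoplus_{i\in I}H^s(H,H^t(C_i,A))\longrightarrow {}'E_2^{s,t}=H^s(G,H^t(X,A)).
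\]
This morphism is injective for $(s,t)=(0,2)$, bijective for $t=1$, and equal to $\sum\cores_H^G$ for $t=0$.

Suppose $\Psi(v)=\pi^*y$. The class $\pi^*y$ lies in the last step of the filtration. Hence the image of $v$ in $E_\infty^{0,2}\subset E_2^{0,2}$ vanishes, and then so does its image in $E_\infty^{1,1}\subset E_2^{1,1}$. Thus $v_i=\varphi_i^*u_i$ for some $(u_i)\in E_2^{2,0}$. Now $y-\sum\cores_H^Gu_i$ lies in $\ker\pi^*=d_2({}'E_2^{0,1})$. Since $E_2^{0,1}\cong{}'E_2^{0,1}$, it is the image of an element of $d_2(E_2^{0,1})=\bigoplus\ker\varphi_i^*$. Adding this element to $(u_i)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In the unmixed case $c_1(K_S)=\Psi(\kappa_1,\kappa_2)$. In the mixed case, let $f\colon X/H\to S$ be the \'etale double cover, and let $L$ be the descent of $p_1^*K_{C_1}$ to $X/H$. Then $\Omega^1_S=f_*L$, so $K_S=\operatorname{Nm}_f(L)\otimes\det f_*\mathcal O$. Therefore
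\[
c_1(K_S)=\Psi(\kappa_1)+c_1(\det f_*\mathcal O).
\]
The bundle $\det f_*\mathcal O$ is the complexification of the real line bundle defined by $\eta$. Its Chern class is torsion and reduces to $\pi^*\eta^2$ modulo 2.

Both spin criteria now follow from Lemma \ref{theta} and Proposition \ref{key}, with $A=\ZZ/2$ and with $y=0$, respectively $y=\eta^2$.

Next take $A=\QQ/\ZZ$, so that $H^2(-,A)=\Hom(H_2(-),A)$. For $n\geq1$, apply the coefficient map $\ZZ\to A$, $1\mapsto1/n$. It kills torsion classes, and it kills $c_1(K_S)$ exactly when $n\mid d(S)$. By Proposition \ref{key} and Lemma \ref{schur}, this happens if and only if there are homomorphisms $u_i\colon H_2(H)\to\QQ/\ZZ$ with
\[
u_i(\sigma_i)=k_i/n\quad(i\in I),\qquad \sum_{i\in I}u_i\circ\tr=0 .
\]
Homomorphisms to $\QQ/\ZZ$ extend from subgroups. In the unmixed case $u_2=-u_1$, so the $u_i$ exist exactly when $a\sigma_1=b\sigma_2$ implies $n\mid ak_1+bk_2$. In the mixed case $u_1$ exists exactly when $a\sigma_1\in\tr H_2(G)$ implies $n\mid ak_1$.
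\end{proof}

\section{Polyhedral groups, curves of small genus, mixed actions}

In the next four statements $S$ is unmixed.

Call a finite subgroup $G\subset SO(3)$ {\bf polyhedral} if it contains $V$. Then $H_2(G)=\ZZ/2$. Let $u_0$ be the class of the preimage of $G$ in $SU(2)$. We have $u_0(g)=1$ for every involution $g$. Moreover $u_0$ is nonzero on $H_2(G)$, because the generators of $V$ have anticommuting lifts.

\begin{lemma}\label{poly}
Let $G$ be polyhedral. Then $S$ is spin unless, for some $i$, the number $\ell_i$ is odd and $\sigma_i\neq0$. If $k_1$ and $\ell_2$ are odd and $\sigma_2\neq0$, then $S$ is odd.
\end{lemma}

\begin{proof}
Outside the stated exception $u_0$ is admissible for both curves. In the second situation $\sigma_1=b\sigma_2$ for some $b$, and $k_1+bk_2$ is odd.
\end{proof}

\begin{proposition}\label{sylow}
If $G$ has cyclic Sylow 2-subgroups, then $S$ is spin. Every other finite group is the group of an odd unmixed surface.
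\end{proposition}

\begin{proof}
Let $P$ be a Sylow 2-subgroup. The cover $X/P\to S$ has odd degree, so $S$ is spin if $X/P$ is. If $P$ is cyclic, then $H_2(P)=0$, and the cyclic double cover of $P$ is admissible for both curves.

Otherwise $G$ contains $V$ or the quaternion group $Q_8$. So it contains three elements with product 1, all of order 2 or all of order 4. Adding handles $(a,1)$ gives a generating vector with $k_1$ odd. Represent $\sigma_1$ by a map from a closed connected oriented surface to $BG$, and add handles $(a,1)$ to make it surjective on $\pi_1$. This gives a free action with $\sigma_2=\sigma_1$, and $k_1+k_2$ is odd.
\end{proof}

\begin{lemma}\label{evengenus}
If $g(C_1)$ is even, then $S$ is odd or spin.
\end{lemma}

\begin{proof}
Let $S$ be even. Then so is $X/P$, and we may assume that $G=P$ is a noncyclic 2-group. Now $\ell_1$ is the order of a cyclic subgroup, and $k_1|G|/\ell_1=2g(C_1)-2\equiv2\pmod4$. Hence $|G|=2\ell_1$ and $k_1$ is odd. Every involution has a fixed point on a curve of even genus, so $G$ acts freely on $C_2$ and $k_2$ is even. By Theorem \ref{main}, $\sigma_1\notin\langle\sigma_2\rangle$.

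A noncyclic 2-group with a cyclic subgroup of index two is dihedral (including $V$), generalized quaternion, semidihedral, modular, or $\ZZ/2^n\times\ZZ/2$ with $n\geq2$. The second, third and fourth types have $H_2=0$ and are excluded. In the last type the elements of order $2^n$ form the complement of a subgroup of index two, which would make $|J|$ and $k_1$ even. So $G$ is dihedral, $\sigma_2=0$, and Lemma \ref{poly} applies.
\end{proof}

\begin{lemma}\label{genus3}
If $g(C_1)=3$ and $G$ does not act freely on $C_2$, then $S$ is even.
\end{lemma}

\begin{proof}
A nontrivial stabilizer on $C_2$ acts freely on $C_1$, so it is generated by an involution $g$. Hence $\ell_2=2$ and $k_2=2\chi$. The curve $C_1$ is an \'etale double cover of the genus two curve $C_1/\langle g\rangle$, so it is hyperelliptic. Its hyperelliptic bundle $\theta$ is an invariant theta characteristic. The lifts of $G$ to $\theta$ compatible with $K_{C_1}$ form a double cover $u$, and $\langle u,\sigma_1\rangle=k_1\bmod2$ by Lemma \ref{theta}.

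Each $g$ as above preserves a fibre $x+gx$ of the hyperelliptic map. The image of $x$ in $C_1/\langle g\rangle$ is fixed by the hyperelliptic involution, so it is a Weierstrass point. Thus $\theta$ is the pullback of a theta characteristic of $C_1/\langle g\rangle$, and $u(g)=0$. Lemma \ref{schur} gives $\langle u,\sigma_2\rangle=0$. So $a\sigma_1=b\sigma_2$ forces $ak_1$, and hence $ak_1+bk_2$, to be even.
\end{proof}

We turn to mixed actions. Choose $t\in G\setminus H$, and put $\tau=t^2$ and $\psi(g)=tgt^{-1}$. By \cite[Proposition 3.16]{Cat00} we can identify $X$ with $C\times C$, where $C=C_1$, so that
\[
g(x,y)=(gx,\psi(g)y)\quad(g\in H),\qquad t(x,y)=(y,\tau x).
\]
Conversely these formulas define an action for any extension $G$ of $H$ of index two. It is free if and only if $\Sigma\cap\psi(\Sigma)=\{1\}$ and $G\setminus H$ contains no involution. We shall verify the spin condition in the following explicit form.

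\begin{lemma}\label{mixedspin}
Let $S$ be mixed and $\wt H$ a double cover admissible for $C$. Suppose that $\psi$ lifts to an automorphism $\wt\psi$ of $\wt H$, and $\tau$ to an element $\wt\tau$, such that $\wt\psi^2(g)=\wt\tau g\wt\tau^{-1}$ and $\wt\psi(\wt\tau)=\ep\wt\tau$. Then $S$ is spin.
\end{lemma}

\begin{proof}
Take $\theta$ as in Lemma \ref{theta}. Let $g\in H$ act on $\theta\boxtimes\theta$ by $U_g=\wt g\boxtimes\wt\psi(\wt g)$, which is independent of the lift $\wt g$. Let $t$ act by $U(\xi\otimes\xi')=\sqrt{-1}\,\xi'\otimes\wt\tau\xi$. Then $UU_gU^{-1}=U_{\psi(g)}$ and $U^2=-\wt\tau\boxtimes\wt\tau=U_\tau$, so this is an action of $G$. Its square is the natural action on $K_X=K_C\boxtimes K_C$, because exchanging the factors reverses the sign of $dz_1\wedge dz_2$. Hence $\theta\boxtimes\theta$ descends to a square root of $K_S$.
\end{proof}

\begin{example}\label{oddmixed}
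Let $L=\SL_2(\FF_5)$. Following a construction of \cite{BCG05}, put $G=(L\times L)\rtimes\langle t\rangle$, where $t$ has order 4 and exchanges the factors. Then $H=L\times L\times\langle t^2\rangle$ has $H_2(H)=0$, since $H_1(L)=H_2(L)=0$. Start with three elements of order 4 in $Q_8\times1$ whose product is 1. Append a pair $g,g^{-1}$ for each $g$ of the form $(a,1)$, $(a,1)t^2$ or $(1,b)$, with $a$ of order 4 and $b$ of order 3. This is a generating vector with $h=0$ and $k$ odd.

A nontrivial element of $\Sigma$ is either a 2-element with nontrivial first and trivial second component, or a 3-element of the second factor. Hence $\Sigma\cap\psi(\Sigma)=\{1\}$. Elements of $G\setminus H$ have order divisible by 4. So the action is free, and by Theorem \ref{main} the quotient is an odd mixed surface with $q=0$.
\end{example}

\section{Fake quadrics of unmixed type}

We begin the proof of Theorem \ref{fake}. The first six columns of the table are the classification of \cite{BCG08,Fra13}, as recorded in \cite{CKKL,Kim}. Parity and the spin property are constant in a family. So, in a row with one family, we may use any generating vectors giving a free action.

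\subsection{$G=(\ZZ/5)^2$, $(\ZZ/3)^2$, $\fS_4$; spin fake quadrics}
The first two cases follow from Proposition \ref{sylow}. The third follows from Lemma \ref{poly}, as $\ell_1$ and $\ell_2$ are even.

\subsection{$G=\fA_5$; one spin and two odd families}
In each row one curve has $k=1$ and the other has odd $\ell$. By Lemma \ref{poly}, $S$ is spin if the Schur class $\sigma$ of the latter curve vanishes, and odd otherwise. For $[3^4]$, take the vector $(g,g^{-1},g',g'^{-1})$ with $g=(123)$ and $g'=(345)$. Then $\sigma=0$.

Suppose that $\sigma=0$ for $[5^3]$ or $[3,3,5]$. Then the lifts of odd order in $\SL_2(\FF_5)$ satisfy $\wt g_1\wt g_2\wt g_3=1$. Consider the two Galois conjugate embeddings of this group in the unit sphere $SU(2)$. An element of order 3 has distance $2\pi/3$ from 1. An element of order 5 has distance $2\pi/5$ in one embedding and $4\pi/5$ in the other. So in one embedding the triangle with vertices $1,\wt g_1,\wt g_1\wt g_2$ has perimeter at least $2\pi$. It then lies on a great circle through 1, and $g_1,g_2$ commute. This is impossible, since they generate $\fA_5$.

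\subsection{$G=G(32)$; odd fake quadrics}
By \cite[\S8]{CKKL}, $H_2(G)=(\ZZ/2)^4$ and the commutator subgroup $\langle e_3,e_4\rangle\cong V$ is central. In the vectors given there, the entries of order 4 have squares $e_3e_4$ and $e_3$ for $C_1$, and $e_4$ for $C_2$. In any double cover $u$, the map $g\mapsto[\wt e_3,\wt g]$ is a homomorphism $G\to\langle\ep\rangle$, so it kills $e_4$. By Lemma \ref{schur} and Remark \ref{quad},
\[
\langle u,\sigma_1-\sigma_2\rangle=u(e_3e_4)+u(e_3)+u(e_4)=0 .
\]
Hence $\sigma_1=\sigma_2$, and $d(S)$ divides $k_1+k_2=3$.

\subsection{$G=G(16)$; spin fake quadrics}
Write $G=\langle b,c\rangle\rtimes\langle a\rangle\cong V\rtimes\ZZ/4$, with $b^a=bc$ and $c$ central. Take the vectors $(b,b,a,a^{-1})$ and $(a^2b,a^2b,ab,(ab)^{-1})$. The involutions of $\Sigma_1$ are $b,bc,a^2$, and those of $\Sigma_2$ are $a^2b,a^2bc,a^2c$. So the action is free.

Let $u_1,u_2$ be the pullbacks of $u_0$ from $G/\langle a^2\rangle\cong D_4$ and $G/\langle a^2c\rangle\cong D_4$. Let $u_3$ be the pullback of the nonzero class of $G/\langle a,c\rangle\cong\ZZ/2$. The values of $(u_1,u_2,u_3)$ are $(0,1,0)$ on $a^2$, $(1,0,0)$ on $a^2c$, and $(1,1,1)$ on the other four involutions listed. So $u_1+u_2+u_3$ is admissible for both curves.

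\subsection{$G=(\ZZ/2)^4$; spin fake quadrics}
Write $G=\FF_2^5/\langle(1,1,1,1,1)\rangle$, and take the disjoint vectors $(e_i)$ and $(e_i+e_{i+1})$, where $i\in\ZZ/5$. The quadratic form $\sum x_i^2+\sum x_ix_{i+1}$ descends to $G$ and has value 1 on all ten entries. It is therefore admissible for both curves.

\subsection{$G=(\ZZ/2)^3$, $D_4\times\ZZ/2$, $\fS_4\times\ZZ/2$; even fake quadrics which are not spin}\label{nonspin}
These surfaces are even by Lemma \ref{genus3}. In each case we find a subgroup $(\ZZ/2)^3$ inside $\Sigma_1\cup\Sigma_2$. A class admissible for both curves would restrict to a quadratic form in three variables over $\FF_2$ without a nontrivial zero. By Chevalley's theorem there is none.

For $(\ZZ/2)^3$, the two vectors of \cite[\S10]{CKKL} together contain all seven involutions.

For $\fS_4\times\ZZ/2$, the vectors of \cite[\S7]{CKKL} contain $((1234),1)$, $((432),1)$ and $((12)(34),1)$. Their powers and conjugates cover $V\times\ZZ/2$.

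The group $D_4\times\ZZ/2$ needs three generators, and has six classes of involutions outside its Frattini subgroup $\{1,z\}$. The involutions in either vector generate $G$, so they meet at least three of these classes. Since the action is free, all six classes occur. Finally $z$ is the square of the entry of order 4. So every involution lies in $\Sigma_1\cup\Sigma_2$.

\section{$G=G(64,92)$, $g(C)=9$, $T=[2,2,2,2,2]$; spin fake quadrics}

There is one mixed family with $|G|=64$, so it suffices to construct a spin member. Let $A=\langle\rho\rangle\times\langle w\rangle\times\langle v\rangle\cong\ZZ/4\times\ZZ/4\times\ZZ/2$. Let $\wt H=\langle A,s\rangle$, where $s$ inverts $A$ and $s^2=w^2=\ep$. Then $H=\wt H/\langle\ep\rangle\cong D_4\times(\ZZ/2)^2$. The formulas
\[
\wt\psi(\rho)=\ep\rho,\qquad\wt\psi(w)=\ep\rho^2w,\qquad\wt\psi(v)=v,\qquad\wt\psi(s)=sw
\]
define an automorphism of $\wt H$. Its square fixes $A$ and sends $s$ to $s\rho^2$, so it is conjugation by $\rho$. Let $G=\langle H,t\rangle$, where $t$ acts by the induced automorphism $\psi$ and $t^2=\rho$.

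Take the generating vector $(s,\,sv,\,\rho s,\,\rho svw,\,w)$ of $H$. The last entry is central, and each other entry $g$ has conjugacy class $\{g,g\rho^2\}$. The images of the entries under $\psi$ are
\[
sw,\quad svw,\quad\rho sw,\quad\rho^3sv,\quad\rho^2w,
\]
and none lies in $\Sigma$. As $\psi$ is trivial on $H/Z(H)\cong V$, we have $(gt)^2\equiv\rho$ modulo $Z(H)$ for all $g\in H$. So $G$ acts freely on $C\times C$. Here $g(C)=9$, and the quotient has $\chi=1$ and $q=0$.

All five entries lift to elements with square $\ep$, so $\wt H$ is admissible. Lemma \ref{mixedspin} applies with $\wt\tau=\rho$.

\section{$|G|=256$, $g(C)=17$, $T=[4,4,4]$; spin fake quadrics}

We treat the four families together. We need only that they all have the same group $H$, namely $G(128,36)$ \cite[Table 1]{Fra13}.

Let $F=F_1$ be free on $x,y$, and put $F_{n+1}=F_n^2[F_n,F]$. Set
\[
a=x^2,\quad b=y^2,\quad c=[x,y],\quad z_1=[c,x],\quad z_2=[c,y].
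\]
We use the standard structure of $F/F_4$. The subgroup $F_2/F_4$ is abelian, $F_2/F_3$ has $\FF_2$-basis $a,b,c$, and the central subgroup $F_3/F_4$ has $\FF_2$-basis $a^2,b^2,c^2,z_1,z_2$. Let $\wt H$ be the quotient of $F/F_4$ by the relations $a^2=b^2=c^2$, and call this common element $\ep$. From $x^y=xc$ and $y^x=yc^{-1}$ we get, in $\wt H$,
\begin{equation}\label{rel}
a^y=az_1\ep,\quad b^x=bz_2\ep,\quad c^x=cz_1,\quad c^y=cz_2,\quad (xy)^2=abc^{-1}z_2 .
\end{equation}
In particular $x^4=y^4=(xy)^4=\ep$. The group $H=\wt H/\langle\ep\rangle$ has order 128 and exponent 4. By \eqref{rel}, its centre is $Z=\langle z_1,z_2\rangle$, its commutator subgroup is $H'=\langle c,z_1,z_2\rangle$, and the conjugacy class of $x$ is $xH'$. Since $H$ is $F/F_4$ modulo all fourth powers, $\operatorname{Aut}(H)$ is transitive on generating pairs. The cover $\wt H$ is admissible for the curve $C$ with vector $(x,y,(xy)^{-1})$.

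\begin{lemma}\label{lift}
For $f,f'\in\langle z_1,z_2\rangle$, the formulas $\wt\psi(x)=xbf$, $\wt\psi(y)=yabf'$ define an automorphism of $\wt H$. Every $\wt\tau\in ac\langle z_1,z_2\rangle$ satisfies $\wt\psi^2(g)=\wt\tau g\wt\tau^{-1}$ and $\wt\psi(\wt\tau)=\ep\wt\tau$.
\end{lemma}

\begin{proof}
The formulas define an automorphism of $F/F_4$ which is trivial on $F/F_2$, hence on $F_3/F_4$. So it descends to $\wt H$ and fixes $z_1,z_2,\ep$. By \eqref{rel},
\[
\wt\psi(a)=a\,b^x\,b=az_2,\qquad\wt\psi(b)=b\,(ab)^y\,ab=bz_1\ep,\qquad\wt\psi(c)=c\,[b,y]\,[x,ab]=cz_2\ep .
\]
Hence $\wt\psi(ac)=\ep ac$, and
\[
\wt\psi^2(x)=xz_1=x^{ac},\qquad\wt\psi^2(y)=yz_1z_2\ep=y^{ac}.
\]
Since $(ac)^2=1$ and $z_1,z_2$ are central, the lemma follows.
\end{proof}

\begin{lemma}
The group $H$ is isomorphic to $G(128,36)$.
\end{lemma}

\begin{proof}
Form $G=\langle H,t\rangle$, with $t^2=ac$ and with $\psi$ induced by an automorphism from Lemma \ref{lift}. Put $e=(xy)^2$. The involutions of $\Sigma$ are $a,az_1,b,bz_2,e,ez_1z_2$. The map $\psi$ sends $a,b,e$ to $az_2,bz_1,ez_1$, so $\Sigma\cap\psi(\Sigma)=\{1\}$. If $g\in H$ is congruent to $1,x,y,xy$ modulo $F_2$, then $(gt)^2=g\psi(g)ac$ is congruent modulo $Z$ to $ac,bc,c,ab$, respectively. So $G$ acts freely on $C\times C$. As $g(C)=17$, the quotient is a mixed fake quadric with $|G|=256$, and the classification identifies $H$.
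\end{proof}

\begin{proposition}
Every mixed fake quadric isogenous to a product with $|G|=256$ is spin.
\end{proposition}

\begin{proof}
By the transitivity of $\operatorname{Aut}(H)$, we may assume that the vector is $(x,y,(xy)^{-1})$, and the conjugacy class of each entry is its coset modulo $H'$. Write $H/H'=(\ZZ/4)^2$ additively, and let $M$ be the automorphism induced by $\psi$. Then $M^2=1$. The set $\Sigma$ contains the whole preimage of $\{\pm x,\pm y,\pm(x+y)\}$. As the action is free, $Mx$, $My$ and $Mx+My$ lie among the other six elements of order 4,
\[
\pm(x+2y),\qquad\pm(2x+y),\qquad\pm(x-y).
\]

Suppose $M\not\equiv1\pmod2$. After a cyclic permutation of the vector, $M$ exchanges $x$ and $y$ modulo 2. This forces $(Mx,My)=\pm(2x+y,\,-x-2y)$. Then $M^2=-1$, a contradiction.

So $M\equiv1\pmod2$, which forces $(Mx,My)=\pm(x+2y,\,2x+3y)$. Exchanging $x$ and $y$ preserves the description of $\Sigma$ and reverses this sign. We may thus assume $\psi(x)\in xbH'$ and $\psi(y)\in yabH'$. Modulo $Z$, conjugation by $y$ multiplies $\psi(x)$ by $c$ and fixes $\psi(y)$, and conjugation by $x$ does the opposite. After changing $t$ in its coset we therefore have $\psi(x)\in xbZ$ and $\psi(y)\in yabZ$.

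Now $\psi$ lifts as in Lemma \ref{lift}. In particular $\psi^2$ is conjugation by $ac$, so $\tau\in acZ$. Lemmas \ref{lift} and \ref{mixedspin} show that $S$ is spin.
\end{proof}

This proves Theorem \ref{fake}.

\section{The possible pairs $(\chi,q)$; proof of Theorem \ref{geo}}

A compact quotient of the bidisk which is not isogenous to a product is irreducible, and has $q=0$ by \cite{MS}. All three numerical conditions hold when $q\leq1$. So we need only consider surfaces isogenous to a product. For a mixed surface, $q=h_1$ and $\chi=|H|\mu_1^2/8$. For an unmixed surface, $q=h_1+h_2$ and
\begin{equation}\label{chi}
\chi=\frac{|G|\mu_1\mu_2}{4}=\frac{(g(C_1)-1)\mu_2}{2}\geq(g(C_1)-1)(q-1-h_1),
\end{equation}
with equality if $G$ acts freely on $C_2$. If $h_1,h_2\geq2$, we also have
\begin{equation}\label{chi2}
\chi\geq|G|(h_1-1)(h_2-1)\geq|G|(q-3).
\end{equation}

\subsection{The conditions are necessary}
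We may assume $q\geq2$. Then $3q-4\geq2q-2\geq2q-6$.

Let $S$ be mixed. As $G\setminus H$ contains no involution, $|H|$ is even. If $|H|\geq4$, then $\chi\geq2(q-1)^2\geq3q-4$. If $|H|=2$, then $G=\ZZ/4$, $H$ acts freely on $C$, and $\eta^2=0$. So $S$ is spin, by Theorem \ref{main} with $u=0$, and $\chi=(q-1)^2\geq2q-6$.

From now on $S$ is unmixed. If $g(C_1)=2$, then no nontrivial subgroup acts freely on $C_1$, so $G$ acts freely on $C_2$ and $\chi=q-1-h_1$.

We first show that the condition in (3) always holds. By the last remark we may assume that both genera are at least 3. If $G\neq1$, then \eqref{chi} or \eqref{chi2} gives $\chi\geq2q-6$. If $G=1$, then $\chi=2q-8+(g(C_1)-3)(g(C_2)-3)$. This equals $2q-7$ only when both genera are 4, that is, for $(\chi,q)=(9,8)$.

Now assume that $S$ is not spin. By Proposition \ref{sylow}, $4$ divides $|G|$, and $G=V$ if $|G|=4$. We claim:
\begin{itemize}
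\item[$(*)$] if $G=V$, then it acts freely on one curve, and all three involutions have fixed points on the other.
\end{itemize}
The first assertion follows from Lemma \ref{poly}. If at most two involutions had fixed points, we could choose a character $V\to\ZZ/2$ nonzero on them. The pullback of $\ZZ/4$ would be an abelian double cover, admissible for both curves. This proves $(*)$. Up to exchanging the curves, there are four cases.

\medskip
\noindent\emph{Case 1: $g(C_1)=2$.} By Lemma \ref{evengenus}, $S$ is odd. If $h_1\geq1$, then $|G|\mu_1=2$ forces $G=V$ with signature $(1;2)$, which is impossible for an abelian group. So $h_1=0$ and $\chi=q-1$.

\medskip
\noindent\emph{Case 2: $g(C_1)=3$.} Here $|G|\mu_1=4$, so $h_1\leq1$. If $S$ is odd, then $G$ acts freely on $C_2$ by Lemma \ref{genus3}, and $\chi$ is $2q-2$ or $2q-4$. If $S$ is even and $h_1=0$, then $\chi\geq2q-2$.

Suppose that $S$ is even and $h_1=1$. Either $G=V$ with signature $(1;2,2)$, contrary to $(*)$, or $G$ is $Q_8$ or $D_4$ with signature $(1;2)$ and $k_1=1$. For $Q_8$ we have $H_2(G)=0$, so $S$ is odd. For $D_4$, Lemma \ref{poly} shows that $S$ is spin or odd. Both are contradictions.

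\medskip
\noindent\emph{Case 3: both genera are at least 4, and $h_1\leq1$.} If $h_1=0$, then $\chi\geq3q-3$. Let $h_1=1$, so that $\chi\geq(g(C_1)-1)(q-2)\geq3q-6$.

Let $S$ be odd. The pairs $(1,2)$, $(4,3)$, $(7,4)$ are allowed in (1), so we must exclude $\chi=3q-5$ with $q\geq5$. In that case $\chi<4(q-2)$, so $g(C_1)=4$. By \eqref{chi} the signature for $C_2$ is $(h_2;3)$, so 12 divides $|G|$. Then $|G|\mu_1=6$ gives $|G|=12$, with signature $(1;2)$ for $C_1$. The only branch element of either vector lies in the commutator subgroup $G'$, so $6$ divides $|G'|$. But $|G'|\leq4$ for every group of order 12.

Let $S$ be even. By Lemma \ref{evengenus} both genera are at least 5. If $q\geq3$, then $\chi\geq4q-8\geq2q-2$. It remains to exclude $(\chi,q)=(1,2)$. There \eqref{chi} forces both genera to be 5, both signatures to be $(1;2)$, and $|G|=16$. Then $G'$ is generated by the involutions of $\Sigma_1$, and also by those of $\Sigma_2$. But $|G'|\leq4$, and such a group is not generated by each of two disjoint nonempty sets of involutions.

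\medskip
\noindent\emph{Case 4: $h_1,h_2\geq2$.} If $|G|\geq8$, then $\chi\geq8(q-3)\geq3q-4$. If $G=V$, then by $(*)$ we may assume $\mu_1\geq2h_1-\frac12$. Hence
\[
\chi\geq(4h_1-1)(h_2-1)\geq(3q-4)+(h_1-3)+4(h_2-2).
\]
So $\chi\geq3q-4$, unless $h_1=h_2=2$ and $(\chi,q)=(7,4)$.

\subsection{Construction of odd surfaces}
Each of $V$, $D_4$, $\fA_4$ has a free action with $\sigma\neq0$ for every quotient genus $h\geq2$: take one handle generating $V$, and further handles $(a,1)$.

For a vector whose branch elements have order 3, the following operations preserve $\langle u_0,\sigma\rangle$, by Lemma \ref{schur}: appending a pair $g,g^{-1}$, and replacing an entry $g$ by $g^{-1},g^{-1}$. The group $\fA_4$ has a vector of signature $(0;3^3)$. It does not lift to $\SL_2(\FF_3)$, since a lift would be surjective and the triangle group of type $(3,3,3)$ is metabelian, while $\SL_2(\FF_3)$ is not. Starting from this vector, or from a handle generating $V$, we get actions with $\sigma\neq0$ and signature $(h;3^r)$ in the following cases: for $\fA_4$, when $h=0$, $r\geq4$ or $h\geq1$, $r\geq2$; and for $\fA_5\supset\fA_4$, when $h=0$, $r\geq5$.

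We use these actions for $C_2$. For $C_1$ we take any action with the signature below.
\begin{center}
\begin{tabular}{c|c|c|c|c}
$G$&signature for $C_1$&$g(C_1)$&signature for $C_2$&invariants\\\hline
$V$&$(0;2^5)$&2&$(q;-)$&$\chi=q-1$\\
$D_4$&$(0;2^5)$&3&$(q;-)$&$\chi=2q-2$\\
$D_4$&$(1;2)$&3&$(q-1;-)$&$\chi=2q-4$\\
$V$&$(2;2^3)$&8&$(2;-)$&$(\chi,q)=(7,4)$\\
$\fA_4$&$(1;2)$&4&$(q-1;3^r)$, $r\neq1$&$\chi=3q-6+r$, $q\geq1$\\
$\fA_5$&$(0;2,5,5)$&4&$(0;3^r)$, $r\geq5$&$\chi=r-3$, $q=0$
\end{tabular}
\end{center}
These actions exist. For $V$ use each involution an odd number of times. For $D_4=\langle\rho,s\rangle$ use $(s,s\rho^2,s\rho,s\rho,\rho^2)$. For the signature $(1;2)$ use any generating pair as the handle. In every row $k_1$ is odd and $\Sigma_1\cap\Sigma_2=\{1\}$, so $S$ is odd by Lemma \ref{poly}. With the odd fake quadrics, this gives every pair in (1).

\subsection{Construction of even surfaces which are not spin}
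For $\chi=2q-2$, let $V$ act on $C_1$ with signature $(0;2^6)$, each involution occurring twice. Let it act freely on $C_2$, with $h_2=q$ and $\sigma_2\neq0$. Both $k_i$ are even, so $S$ is even. The only class admissible for $C_1$ is $u_0$, and it is not admissible for $C_2$.

For $\chi=2q-2+n$ with $n,q\geq1$, take $G=\langle a\rangle\times\langle b\rangle\cong\ZZ/4\times\ZZ/2$. Use the vector $(b,b,a,a^{-1})$ for $C_1$, which has genus 3. For $C_2$ use $q$ handles $(a,1)$ and $2n$ copies of $a^2b$. Then $S$ is even by Lemma \ref{genus3}. In any double cover the lifts of $a^2$ and $b$ commute. So no class has value 1 on all of $a^2,b,a^2b$, and $S$ is not spin.

For $q=0$, take the fake quadric with $G=(\ZZ/2)^3$ and append $2\chi-2$ copies of one entry to its second vector. The argument of \S\ref{nonspin} is unchanged.

\subsection{Construction of spin surfaces}
Products of curves give $\chi=q-3$, $\chi=2q-8$ and $(9,8)$. Unmixed surfaces with $G=\ZZ/2$ are spin by Proposition \ref{sylow}. With $g(C_1)=2$ they give $\chi=q-1$ and $\chi=q-2$. With a free action on a curve $C_1$ of genus 3, and signature $(q-2;2^{2n})$ for $C_2$, they give $\chi=2q-6+n$ for $q\geq2$ and $n\geq0$.

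For $q=1$ and $q=0$, take $G$ and $C_1$ from the last two rows of the table above. For $C_2$, start from a generating vector $(g,g^{-1},g',g'^{-1})$ of signature $(0;3^4)$, and lengthen it to $\chi+3$ entries as before. Then $\sigma_2=0$, and $S$ is spin by Lemma \ref{poly}. This proves Theorem \ref{geo}. \qed

\end{document}
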